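# Toric Residues and Simple Poles

Claude

*Autonomous unpublished manuscript*

## Introduction

The Residue Isomorphism Theorem of Cattani, Cox and Dickenstein [CCD] says that, for $n+1$ ample divisors with empty intersection on an $n$-dimensional toric variety, the toric residue decides ideal membership in the critical degree. We give a short proof of this theorem, based on the Nullstellensatz and the fact that a convex set meets a line in an interval. We also include brief proofs of the other two principal results of [CCD], the Global Transformation Law and the formula for the toric residue in terms of local residues. The three proofs are independent of one another.

We begin with notation. Let $X$ be a complete complex toric variety of dimension $n\ge1$, with character lattice $M$ and fan $\Sigma$. The primitive ray generators $\eta_1,\dots,\eta_{n+r}$ correspond to the invariant prime divisors $D_i$ and to the variables of the homogeneous coordinate ring $S=\mathbf C[x_1,\dots,x_{n+r}]$, which is graded by $A_{n-1}(X)$ as in [C1]. For $m\in M$ put $t^m=\prod_i x_i^{\langle m,\eta_i\rangle}$. A basis of $M$ gives coordinates $t_1,\dots,t_n$ on the torus and the Euler form
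$$\Omega=x_1\cdots x_{n+r}\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.$$

Let $F_j\in S_{\alpha_j}$, $0\le j\le n$, be nonzero polynomials. Write $Z_j$ for the effective Weil divisor defined by $F_j$, and $U_j$ for the complement of its support $|Z_j|$. We say that the $F_j$ have *no common zero* if $\mathcal U=\{U_0,\dots,U_n\}$ covers $X$. In that case, a polynomial $H$ of the *critical degree* $\rho=\sum_j\alpha_j-\sum_i\deg x_i$ gives a Čech $n$-cocycle
$$\omega_F(H)=\frac{H\,\Omega}{F_0\cdots F_n}$$
with values in the sheaf $\widehat\Omega^n_X$ of Zariski $n$-forms. The *toric residue* of $H$ is $\operatorname{Res}_F(H)=\operatorname{Tr}_X([\omega_F(H)])$, where $\operatorname{Tr}_X$ is the trace on $H^n(X,\widehat\Omega_X^n)$. A class is **Q**-*ample* if it has a positive multiple which is Cartier and ample.

Here is the Residue Isomorphism Theorem.

**Theorem 0.1.** *Let $X$ be complete, let $\alpha_0,\dots,\alpha_n$ be $\mathbf Q$-ample, and suppose that the $F_j\in S_{\alpha_j}$ have no common zero. Put $I=\langle F_0,\dots,F_n\rangle$. Then:*

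*(i) $\operatorname{Res}_F:S_\rho/I_\rho\to\mathbf C$ is an isomorphism.*

*(ii) For every variable $x_i$ we have $S_{\rho+\deg x_i}\subset I$. In particular, $x_iS_\rho\subset I$.*

This contains [CCD, Theorem 0.3], where $X$ is simplicial and the $\alpha_j$ are ample. The case of equal ample degrees in (i) is due to Cox [C2]. The proof in [CCD] computes $\dim S_\rho/I_\rho$ by the Cayley trick and the Hodge theory of [BC], and then uses the Global Transformation Law to find an element of residue $\pm1$.

The shortest earlier proof of (i) that we know, for Cartier degrees, comes from two later papers. Cox and Dickenstein [CD] compute the dimension from the hypercohomology spectral sequence of a Koszul complex of sheaves, using the vanishing theorem of Batyrev and Borisov [BB] and Serre duality in all degrees. Khetan and Soprounov [KS, §3] then identify the last differential of that spectral sequence with the inverse of the residue map.

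Our proof needs no toric vanishing theorem, no spectral sequence and no special element. It stays inside the Čech complex in which the residue is defined, so there is also no map to identify afterwards. For $J\subset\{0,\dots,n\}$ and $A\subset\{1,\dots,n+r\}$, put $Z_J=\sum_{j\in J}Z_j$ and $D_A=\sum_{i\in A}D_i$. We show directly that cochains with *simple poles* suffice to compute cohomology.

**Theorem 0.2.** *Under the hypotheses of Theorem 0.1, and for every $A$, the subcomplex*
$$\bigoplus_{|J|=p+1}H^0\big(X,\mathcal O_X(Z_J-D_A)\big)\ \subset\ \mathcal C^p\big(\mathcal U,\mathcal O_X(-D_A)\big),\qquad 0\le p\le n,$$
*computes $H^*(X,\mathcal O_X(-D_A))$.*

This is proved in §1 by adding rays to the polytopes of the $\alpha_j$ until they become translates of a single cone. In §2 we read off Theorem 0.1 from the case $p=n$.

The ingredients have precedents. Exact sequences arising from unions and intersections of polyhedra are used by Altmann and Ploog [AP] and by Altmann, Flatt and Hille [AFH]. Passing from a polytope to its tangent cones is familiar from the Brianchon–Gram relation. Comparing a divisor with its multiples, by other means than ours, is the strategy behind the vanishing theorems of Mustață [M] and Fujino [Fj]. To our knowledge, the induction in §1 is new.

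The last two sections treat the remaining results. In §3 we prove the Global Transformation Law [CCD, Theorem 0.1].

**Theorem 0.3.** *Let $X$ be complete and let $G_j=\sum_{i=0}^nB_{ij}F_i$ for $0\le j\le n$, where $F_i\in S_{\alpha_i}$ and $G_j\in S_{\beta_j}$ are nonzero and $B_{ij}\in S_{\beta_j-\alpha_i}$. If the $G_j$ have no common zero, then neither do the $F_i$. Moreover, for $H\in S_\rho$ the polynomial $H\det(B_{ij})$ has the critical degree for the $G_j$, and*
$$\operatorname{Res}_F(H)=\operatorname{Res}_G\big(H\det(B_{ij})\big).$$

We use the same cochain as [CCD], written so that the cocycle condition is the vanishing of one determinant. In §4 we prove [CCD, Theorem 0.4].

**Theorem 0.4.** *Let $X$ be complete and simplicial, and suppose that the $F_j$ have no common zero. If $Y=\bigcap_{j\ne k}|Z_j|$ is finite, then for $H\in S_\rho$,*
$$\operatorname{Res}_F(H)=(-1)^k\sum_{y\in Y}\operatorname{Res}_{k,y}\big(\omega_F(H)\big).$$

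The local residues on the right are recalled in §4. In place of residual currents we use a partition of unity, adapting the classical treatment of local residues in [GH, Chapter 5].

## §1. Reduction to Simple Poles

In this section we prove Theorem 0.2. For $Q\subset M_{\mathbf R}$, let $L(Q)$ be the span of the $t^m$ with $m\in Q\cap M$. We use two entries of the toric dictionary ([F, §3.4], [C1, §1]). Let $D=\sum_ib_iD_i$ be a Weil divisor and let $P=\{m:\langle m,\eta_i\rangle\ge-b_i\text{ for all }i\}$.

**(a)** We have $H^0(X,\mathcal O_X(D))=L(P)$, and multiplication by $\prod_ix_i^{b_i}$ identifies this space with $S_{[D]}$.

**(b)** If $D$ is $\mathbf Q$-ample, the vertices of the polytope $P$ correspond to the $n$-dimensional cones $\sigma\in\Sigma$. The vertex $v$ belonging to $\sigma$ is rational, and $\langle v,\eta_i\rangle=-b_i$ exactly when $\eta_i\in\sigma$. In particular, $P-v$ generates the cone $\sigma^\vee$.

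Choose a divisor $\sum_ia_{ij}D_i$ of class $\alpha_j$, with polytope $P_j$, and put $f_j=F_j/\prod_ix_i^{a_{ij}}\in L(P_j)$. Write $f_J=\prod_{j\in J}f_j$ and $a_{iJ}=\sum_{j\in J}a_{ij}$. Fix $A$, and let $\succ_i$ stand for $>$ if $i\in A$ and for $\ge$ otherwise. For $J\neq\emptyset$, consider the convex set
$$W_J=\{m\in M_{\mathbf R}:\langle m,\eta_i\rangle\succ_i-a_{iJ}\text{ for all }i\}.$$
Since $Z_J=\operatorname{div}(f_J)+\sum_ia_{iJ}D_i$, (a) gives
$$f_J^{-k}L(kW_J)=H^0\big(X,\mathcal O_X(kZ_J-D_A)\big),\qquad k\ge1.\tag{1.1}$$

Now let $C\subset M_{\mathbf R}$ be any convex polyhedral cone, possibly containing lines, and define
$$E_k^p(C)=\bigoplus_{|J|=p+1}f_J^{-k}L(kW_J+C),\qquad 0\le p\le n.$$
Because $f_j\in L(P_j)$, the subspace $f_J^{-k}L(kW_J+C)$ of $\mathbf C(X)$ grows with each of $J$, $k$ and $C$. So, viewing elements as alternating cochains, the Čech coboundary
$$(\delta c)_{j_0\dots j_{p+1}}=\sum_l(-1)^l\,c_{j_0\dots\widehat{j_l}\dots j_{p+1}}$$
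makes $E_k(C)$ a complex, and $E_1(C)\subset E_2(C)\subset\cdots$.

Call $C$ *good* if the inclusion $E_1(C)\subset E_k(C)$ induces an isomorphism on cohomology for every $k\ge 1$. We want to show that $\{0\}$ is good, and we start with large cones.

**Lemma 1.2.** *If $C\supset\sigma^\vee$ for some $n$-dimensional $\sigma\in\Sigma$, then $C$ is good.*

**Proof.** Let $v_j$ be the vertex of $P_j$ belonging to $\sigma$, so that $f_j\in L(v_j+\sigma^\vee)$. Put $v_J=\sum_{j\in J}v_j$ and $W=\{m:\langle m,\eta_i\rangle\succ_i0\text{ for }\eta_i\in\sigma\}$. For $J\ne\emptyset$ we have
$$kW_J+\sigma^\vee=kv_J+W.$$
Indeed, the inclusion $\subset$ is clear. Conversely, if $w\in W$, then $kv_J+\epsilon w\in kW_J$ for small $\epsilon>0$ by (b), and $(1-\epsilon)w\in\sigma^\vee$.

Put $Q=W+C$. Then $Q+\sigma^\vee=Q$, and the summand of $E_k(C)$ indexed by $J$ is
$$V_J=f_J^{-k}L(kv_J+Q).$$
This formula also makes sense for $J=\emptyset$. It gives $V_\emptyset=L(Q)$, which lies in every $V_J$.

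Choose $d\ge k$ with all $dv_j\in M$. On the chart $\operatorname{Spec}L(\sigma^\vee)$ of $X$, the regular function $t^{-dv_j}f_j^d$ has divisor $dZ_j$. These functions have no common zero, so the Nullstellensatz gives
$$1=e_0+\dots+e_n,\qquad e_j\in t^{-dv_j}f_j^d\,L(\sigma^\vee)\subset f_j^k\,L(\sigma^\vee-kv_j).$$
Hence $e_jV_{J\cup\{j\}}\subset V_J$ for $j\notin J$. The usual operator
$$(hc)_{j_1\dots j_p}=\sum_je_j\,c_{jj_1\dots j_p},\qquad \delta h+h\delta=1,\tag{1.3}$$
therefore acts on the augmented complex
$$0\to L(Q)\to E^0_k(C)\to\dots\to E_k^n(C)\to0$$
and shows that it is exact. Thus the only cohomology of $E_k(C)$ is $H^0=L(Q)$, which does not depend on $k$. $\diamond$

**Proposition 1.4.** *Every cone $C$ is good.*

**Proof.** For vertices $u,u'$ of $P_0$, write $u\le u'$ if $u'-u\in C$. This relation is reflexive and transitive. We use induction on the number of incomparable pairs.

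If there are none, some vertex $u$ satisfies $u\le u'$ for all $u'$. Then $C\supset P_0-u$. By (b), $C$ contains some $\sigma^\vee$, and Lemma 1.2 applies.

Otherwise, let $R$ be the ray spanned by $u'-u$ for an incomparable pair $u,u'$. Each of the cones $C+R$, $C-R$ and $C+R-R$ has fewer incomparable pairs, so all three are good. For any convex set $Q$,
$$(Q+R)\cap(Q-R)=Q,\qquad(Q+R)\cup(Q-R)=Q+R-R.$$
The first equality holds because a point of the intersection lies between two points of $Q$. Taking $Q=kW_J+C$ and comparing monomial bases, we get an exact sequence of complexes
$$0\to E_k(C)\to E_k(C+R)\oplus E_k(C-R)\to E_k(C+R-R)\to0,$$
with maps $c\mapsto(c,c)$ and $(c,c')\mapsto c-c'$. It contains the corresponding sequence for $k=1$. The five lemma, applied to the two long exact sequences, shows that $C$ is good. $\diamond$

Theorem 0.2 now follows. By (1.1), the subcomplex in the theorem is $E_1(\{0\})$, while $\bigcup_kE_k(\{0\})$ is the whole Čech complex of $\mathcal O_X(-D_A)$. Cohomology commutes with increasing unions, so by Proposition 1.4 the inclusion of the first in the second is an isomorphism on cohomology. Finally, each $U_j$ is affine, being the complement of an ample divisor, so the Čech complex computes $H^*(X,\mathcal O_X(-D_A))$. $\diamond$

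**Example 1.5.** For $X=\mathbf P^1$ and $A=\{1,2\}$, we may take $W_J=(0,d_J)$ with $d_J=\deg Z_J$. The induction has one step, which replaces this interval by $(0,\infty)$, $(-\infty,d_J)$ and $\mathbf R$. Lemma 1.2 then amounts to Bézout's identity in $\mathbf C[t]$, $\mathbf C[t^{-1}]$ and $\mathbf C[t,t^{-1}]$.

## §2. The Residue Isomorphism Theorem

We now prove Theorem 0.1. Put $K=-\sum_iD_i$. Multiplication by $\Omega/(x_1\cdots x_{n+r})$ identifies $\mathcal O_X(K)$ with $\widehat\Omega^n_X$, which is the dualizing sheaf of the normal projective variety $X$ [KM, Proposition 5.75]. About the trace we need only its defining property [H, III.7]: for every coherent sheaf $\mathcal F$, the map
$$\operatorname{Hom}(\mathcal F,\mathcal O_X(K))\to H^n(X,\mathcal F)^*,\qquad\varphi\mapsto\operatorname{Tr}_X\circ H^n(\varphi),\tag{2.1}$$
is bijective.

Let $x_A=\prod_{i\in A}x_i$. By (a), the space $H^0(X,\mathcal O_X(Z_J-D_A))$ consists of the fractions $x_AG/\prod_{j\in J}F_j$ of degree zero, with $G\in S$ homogeneous. The last coboundary of the subcomplex in Theorem 0.2 is therefore
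$$\bigg(\frac{x_AG_j}{F_0\cdots\widehat{F_j}\cdots F_n}\bigg)_{0\le j\le n}\ \longmapsto\ \frac{x_A\sum_j(-1)^jF_jG_j}{F_0\cdots F_n}.$$
Hence $H\mapsto[x_AH/(F_0\cdots F_n)]$ is an isomorphism
$$(S/I)_{\alpha_0+\dots+\alpha_n-\deg x_A}\ \simeq\ H^n\big(X,\mathcal O_X(-D_A)\big).\tag{2.2}$$

For (i), let $A$ consist of all the indices. Then (2.2) is precisely the map $H\mapsto[\omega_F(H)]$ on $S_\rho/I_\rho$. The endomorphisms of $\mathcal O_X(K)$ are the constants, so $\operatorname{Tr}_X$ is an isomorphism by (2.1). Thus the composite $\operatorname{Res}_F$ is an isomorphism.

For (ii), let $A$ consist of all the indices except $i$. By (2.2) and (2.1), the dual of $(S/I)_{\rho+\deg x_i}$ is
$$\operatorname{Hom}\big(\mathcal O_X(K+D_i),\mathcal O_X(K)\big)=H^0\big(X,\mathcal O_X(-D_i)\big)=0.$$
This proves Theorem 0.1. $\diamond$

**Remarks 2.3.** (i) The extensions to $\mathbf Q$-ample degrees and to non-simplicial $X$ were raised as questions in [CCD, §3]. They can also be obtained by combining the method of [CD] and [KS] with the vanishing theorem [M, Theorem 0.1]. Our contribution is the proof rather than the added generality.

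(ii) The arguments of [CD] and [KS] also give (i) for big and nef Cartier degrees, which we do not treat. We used ampleness in (b) and to know that the $U_j$ are affine.

## §3. The Global Transformation Law

This section proves Theorem 0.3. On the open set where $G_j\neq0$, the regular functions $B_{ij}F_i/G_j$, $0\le i\le n$, add up to $1$. These open sets cover $X$, so the $F_i$ have no common zero.

Set $F_{n+1+j}=G_j$, so that we have a cover $U_0,\dots,U_{2n+1}$ of $X$. Let $b_0,\dots,b_n$ be the columns of the identity matrix of size $n+1$, and let $b_{n+1},\dots,b_{2n+1}$ be the columns of $(B_{ij})$. Each of the vectors $s_a=b_a/F_a$ satisfies
$$(F_0,\dots,F_n)\cdot s_a=1.\tag{3.1}$$
The $i$th entry of $b_a$ has degree $\deg F_a-\alpha_i$. Hence $H\det(b_{a_0},\dots,b_{a_n})$ has the critical degree for $F_{a_0},\dots,F_{a_n}$, and
$$\theta_{a_0\dots a_n}=\det(s_{a_0},\dots,s_{a_n})\,H\,\Omega$$
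is a section of $\widehat\Omega_X^n$ over $U_{a_0}\cap\dots\cap U_{a_n}$. Expansion along the first row gives
$$(\delta\theta)_{a_0\dots a_{n+1}}=\det\begin{pmatrix}1&\cdots&1\\ s_{a_0}&\cdots&s_{a_{n+1}}\end{pmatrix}H\,\Omega.$$
This vanishes, since by (3.1) the first row is a linear combination of the others.

The cocycle $\theta$ restricts to $\omega_F(H)$ on the subcover $U_0,\dots,U_n$, and to $\omega_G(H\det(B_{ij}))$ on the subcover $U_{n+1},\dots,U_{2n+1}$. These two cocycles therefore have the same class in $H^n(X,\widehat\Omega^n_X)$, and so the same trace. $\diamond$

## §4. Toric Residues as Sums of Local Residues

Before proving Theorem 0.4, we recall the conventions, which are those of [CCD]. Write $\omega=\omega_F(H)$.

Since $X$ is simplicial, a neighborhood of $y\in Y$ is the quotient of a ball about $0\in\mathbf C^n$ by a finite linear group $\Gamma$ without reflections. Forms on the quotient are invariant forms on the ball, and integrals are computed on the ball and divided by $|\Gamma|$. For $j\ne k$, let $g_j$ be a holomorphic function near $y$ with zero set $|Z_j|$. The local residue is
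$$\operatorname{Res}_{k,y}(\omega)=\frac1{(2\pi i)^n|\Gamma|}\int_{\{|g_j|=s_j,\ j\ne k\}}\omega.\tag{4.1}$$
Here the cycle lies in the ball and is oriented by the forms $d\arg g_j$, taken in increasing order of $j$. The integral does not depend on the small generic radii $s_j>0$ [GH, Chapter 5].

The trace has the following analytic description [C2, Proposition A.1]. Let $\xi^p$ be Čech $p$-cochains of smooth forms with $\delta\xi^{n-1}=\omega$ and $\delta\xi^{p-1}=\bar\partial\xi^p$ for $0<p<n$, and let $\Theta$ be the global form $\bar\partial\xi^0$. Then
$$\operatorname{Tr}_X([\omega])=\Big(\frac{-1}{2\pi i}\Big)^n\int_X\Theta.\tag{4.2}$$

**Proof of Theorem 0.4.** The toric residue is alternating in the $F_j$, so we may assume that $k=n$.

Let $e_0,\dots,e_n$ be a smooth partition of unity subordinate to $\mathcal U$, and define $h$ by the formula in (1.3). We may take $\xi^{n-1}=h\omega$ and $\xi^{p-1}=h\bar\partial\xi^p$. For a $\bar\partial$-closed cochain $c$ we have $(\bar\partial hc)_J=\sum_j\bar\partial e_j\wedge c_{jJ}$. Since $\omega$ has type $(n,0)$, it follows that on $U_n$,
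$$\Theta=(\bar\partial h)^n\omega=n!\;de_{n-1}\wedge\dots\wedge de_0\wedge\omega.\tag{4.3}$$

We now choose the $e_j$ so that $\Theta$ is concentrated near $Y$. For $j<n$, patch together the squared absolute values of local equations for $|Z_j|$. This gives a function $r_j\ge0$ on $X$ with zero set $|Z_j|$, such that $r_j^2$ is smooth and $r_j=|g_j|$ near each $y\in Y$. By compactness, for small $\epsilon>0$ the set $T=\{r_j\le\epsilon\text{ for all }j<n\}$ lies in a union of disjoint small neighborhoods of the points of $Y$. We may assume that these miss $|Z_n|$ and that $r_j=|g_j|$ on them.

Let $\chi$ be a smooth function on $[0,\infty)$ which is $0$ near $0$ and $1$ on $[\epsilon,\infty)$. Put
$$e_j=\chi(r_j)\prod_{l<j}\big(1-\chi(r_l)\big)\quad(j<n),\qquad e_n=\prod_{l<n}\big(1-\chi(r_l)\big).$$
These functions add up to $1$. For $j<n$ the function $e_j$ vanishes near $|Z_j|$, and $e_n$ is supported in $T$, so the partition is subordinate to $\mathcal U$. Since $e_j$ depends only on $r_0,\dots,r_j$ for $j<n$, (4.3) becomes
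$$\Theta=\phi(r_0,\dots,r_{n-1})\,dr_{n-1}\wedge\dots\wedge dr_0\wedge\omega,\qquad\phi(s)=n!\prod_{j<n}\big(1-\chi(s_j)\big)^{n-1-j}\chi'(s_j).$$
The function $\phi$ is supported in $(0,\epsilon]^n$, and its integral is $n!\prod_{j<n}(n-j)^{-1}=1$.

In the ball above each $y\in Y$, integrate $\Theta$ first over the fibers of $(r_0,\dots,r_{n-1})$. Almost all of these are cycles as in (4.1). They carry the orientation used there, because
$$dr_{n-1}\wedge\dots\wedge dr_0\wedge d\arg g_0\wedge\dots\wedge d\arg g_{n-1}=\bigwedge_{j<n}\big(dr_j\wedge d\arg g_j\big)$$
is nonnegative for the complex orientation. Since $\int\phi=1$, Fubini's theorem gives
$$\int_X\Theta=(2\pi i)^n\sum_{y\in Y}\operatorname{Res}_{n,y}(\omega),$$
and the theorem follows from (4.2). $\diamond$
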